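# A short proof that the entropy of α-continued fractions is Hölder continuous, with the optimal modulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tiozzo proved that the entropy $h(\alpha)$ of Nakada's $\alpha$-continued fraction map is locally Hölder continuous of every exponent $s<1/2$, using perturbation theory for transfer operators. We give a short elementary proof of a stronger statement: on every interval $[\delta,1]$ with $\delta>0$, the entropy has modulus of continuity $O(\varepsilon\log(1/\varepsilon))$. In particular every exponent $s<1$ works. The proof writes $\pi^2/(6h(\alpha))$ as the integral of an alternating sum of partial quotients against the Gauss measure. We also show that the modulus is optimal.

## 1. Introduction

For $0<\alpha\le1$, Nakada's map [N1] on $[\alpha-1,\alpha]$ is
$$T_\alpha(t)=\frac1{|t|}-\Big\lfloor\frac1{|t|}+1-\alpha\Big\rfloor,\qquad T_\alpha(0)=0 .$$
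It has a unique absolutely continuous invariant probability measure $\mu_\alpha$, which is ergodic [LM]. Its entropy is given by Rohlin's formula [R]:
$$h(\alpha)=\int\log|T_\alpha'|\,d\mu_\alpha=\int-2\log|t|\,d\mu_\alpha(t).\tag{1}$$

### Previous results

Tiozzo [T, Theorem 1.1 and §3.3] proved that for every $\delta>0$ and $0<s<1/2$ there is a constant $C$ such that
$$|h(\alpha)-h(\beta)|\le C|\alpha-\beta|^s\qquad(\alpha,\beta\in[\delta,1]).$$
The restriction to $[\delta,1]$ is necessary (see §3.2). To my knowledge, this is the best published modulus of continuity for $h$, and his is the only published proof. It combines three ingredients:

- a Lasota–Yorke inequality that is locally uniform in $\alpha$, which requires tracking the discontinuities of $T_\alpha^n$ as $\alpha$ moves;
- an estimate of Keller's distance [K] between $T_\alpha$ and $T_\beta$;
- the spectral stability theorem of Keller and Liverani [KL].

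Carminati, Isola and Tiozzo [CIT] adapted this method to a related family. Kraaikamp, Schmidt and Steiner [KSS] proved continuity of $h$, without stating a modulus, through a detailed description of the natural extension of $T_\alpha$. It is known that $h$ is not Lipschitz; see [CLS, §4].

### What is new

**Theorem 1.** *Let $0<\alpha<\beta\le1$ and $\varepsilon=\beta-\alpha$. Then*
$$|h(\alpha)-h(\beta)|\le\frac{42}{\alpha^2}\,\varepsilon\log\frac e\varepsilon .$$
*In particular, for every $\delta>0$ and every $0<s<1$,*
$$|h(\alpha)-h(\beta)|\le\frac{42}{\delta^2(1-s)}\,|\alpha-\beta|^s\qquad(\alpha,\beta\in[\delta,1]).$$

**Theorem 2.** *Let $\alpha_0=(\sqrt3-1)/2$. There is $c>0$ such that, for all sufficiently small $\varepsilon>0$,*
$$h(\alpha_0+\varepsilon)-h(\alpha_0)\ge c\,\varepsilon\log(1/\varepsilon).$$

Theorem 1 contains Tiozzo's Hölder theorem. The central limit theorems in [T] are separate results and are not treated here.

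The idea is to compare every $T_\alpha$ with one fixed map, the Gauss map $G$. For $x=[0;a_1,a_2,\dots]$, let $\tau$ be the least $k\ge0$ with $G^kx<\alpha$. We prove the following formula, which also appears to be new:
$$\frac{\pi^2}{6\,h(\alpha)}=\int_0^1\frac{F_\alpha(x)}{1+x}\,dx,\qquad F_\alpha(x)=\sum_{k=1}^{\tau}(-1)^{k-1}a_k+(-1)^\tau.\tag{2}$$
The map and the measure on the right do not depend on $\alpha$. Only the stopping time $\tau$ does, and it has exponential tails. No perturbation theory is therefore needed.

The whole proof of Theorem 1 is §2. Besides the facts in the first paragraph, which are also the starting point of [T], it uses only Birkhoff's ergodic theorem and the invariance and ergodicity of the Gauss measure [IK]. In §3.3 we also reprove the existence, uniqueness and ergodicity of $\mu_\alpha$. Thus Rohlin's formula is the only result about $T_\alpha$ that the proof takes from the literature.

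### Credit for ideas

The orbit identity in Step 2 below is a form of the classical conversion between regular and by-excess continued fractions. It appears for $T_\alpha$ in [KSS, §4] and [CT1, §3]. Comparing entropies by counting steps along orbits that meet is an idea of Nakada and Natsui [NN]. Alternating sums of partial quotients occur as the "matching index" of Carminati and Tiozzo [CT1, CT2]. Formula (2) is a one-dimensional counterpart of [KSS, Theorem 2], which identifies $\pi^2/(6h(\alpha))$ with the measure of the natural extension domain. We use none of these results.

## 2. Proof of Theorem 1

We work on the irrational points of $(0,1)$ and write
$$a(x)=\lfloor1/x\rfloor,\qquad Gx=\frac1x-a(x),\qquad d\gamma=\frac{dx}{1+x},\qquad \ell(x)=-2\log x .$$
The measure $\gamma$ is $G$-invariant and ergodic, it has total mass $\log2$, and $\int\ell\,d\gamma=\pi^2/6$.

### Step 1. A contraction

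Define
$$K_\alpha\phi=\mathbf 1_{[\alpha,1)}\cdot(\phi\circ G).$$

**Lemma 3.** *For every measurable $\phi\ge0$,*
$$\int K_\alpha\phi\,d\gamma\le\frac1{1+\alpha}\int\phi\,d\gamma .$$

*Proof.* Let $N=\lfloor1/\alpha\rfloor$. If $x\ge\alpha$, then $x=1/(j+y)$ with $1\le j\le N$ and $y=Gx$. Changing variables on each branch gives
$$\int K_\alpha\phi\,d\gamma\le\int_0^1\phi(y)\sum_{j=1}^N\frac{1}{(j+y)(j+1+y)}\,dy=\int_0^1\phi(y)\,\frac{N}{N+1+y}\,\frac{dy}{1+y}.$$
The lemma follows because $N/(N+1)\le1/(1+\alpha)$. ∎

Hence $I+K_\alpha$ is invertible on $L^1(\gamma)$, with inverse
$$R_\alpha=\sum_{k\ge0}(-1)^kK_\alpha^k .$$
For integrable $\phi\ge0$, the integral $\int R_\alpha\phi\,d\gamma$ is an alternating series whose terms decrease in size. It therefore lies between its first two partial sums, so
$$\frac{\alpha}{1+\alpha}\int\phi\,d\gamma\le\int R_\alpha\phi\,d\gamma\le\int\phi\,d\gamma\qquad(\phi\ge0).\tag{3}$$
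Applying this to the positive and negative parts of a real $\phi\in L^1(\gamma)$ gives
$$\Big|\int R_\alpha\phi\,d\gamma\Big|\le\int|\phi|\,d\gamma.\tag{4}$$

Let $w_\alpha=1$ on $(0,\alpha)$ and $w_\alpha=a$ on $[\alpha,1)$, so that $1\le w_\alpha\le1/\alpha$. Put
$$F_\alpha=R_\alpha w_\alpha,\qquad M(\alpha)=\int F_\alpha\,d\gamma .$$
Thus $F_\alpha$ is the unique integrable function satisfying, almost everywhere,
$$F_\alpha=1\ \text{ on }(0,\alpha),\qquad F_\alpha+F_\alpha\circ G=a\ \text{ on }[\alpha,1).\tag{5}$$
Writing out the series for $R_\alpha w_\alpha$ gives the expression for $F_\alpha$ in (2).

### Step 2. The entropy formula

**Lemma 4.** *We have $M(\alpha)\ge\frac12\log2$ and $h(\alpha)=\dfrac{\pi^2}{6M(\alpha)}$.*

*Proof.* Identify $[\alpha-1,\alpha)$ with $[0,1)$ by taking the fractional part $x=\{t\}$. Then $|t|=r(x)$, where
$$r(x)=x\ \text{ if }x<\alpha,\qquad r(x)=1-x\ \text{ if }x\ge\alpha .$$
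The map $T_\alpha$ becomes $Sx=\{1/r(x)\}$, and $\log|T_\alpha'|$ becomes $L=-2\log r$.

Set $(m,n)=(1,1)$ if $x<\alpha$, and $(m,n)=(a(x),2)$ if $x\ge\alpha$. We claim that, for almost every $x$,
$$S^mx=G^nx,\qquad \sum_{j=0}^{m-1}L(S^jx)=\sum_{k=0}^{n-1}\ell(G^kx),\qquad m=\sum_{k=0}^{n-1}F_\alpha(G^kx).\tag{6}$$

The third identity is (5). The first two are immediate if $x<\alpha$. If $x\ge\alpha$, put $y=Gx$ and $z_j=1/(j+y)$ for $1\le j\le m$. Then $z_m=x$, every $z_j$ lies in $[\alpha,1)$, and
$$\frac1{r(z_j)}=\frac{j+y}{j-1+y}=1+\frac1{j-1+y}.$$
So $S$ acts by
$$x=z_m\mapsto z_{m-1}\mapsto\dots\mapsto z_1\mapsto\{1/y\}=G^2x,$$
which is the first identity. The product $\prod_{j=1}^m r(z_j)$ telescopes to $y/(m+y)=x\cdot Gx$. Taking logarithms gives the second.

Now apply the claim at the point $S^mx=G^nx$, add the resulting sums to those in (6), and repeat. Since $G$ preserves $\gamma$, this can be done indefinitely for almost every $x$. For such $x$, the identities (6) hold along a sequence of pairs $(m,n)$ with $n\to\infty$ and $m\ge n/2$.

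Divide the last two identities in (6) by $n$ and apply Birkhoff's theorem to $G$. The third gives $m/n\to M(\alpha)/\log2$, so $M(\alpha)\ge\frac12\log2$. The second then gives, along the same sequence and for Lebesgue-almost every $x$,
$$\frac1m\sum_{j=0}^{m-1}L(S^jx)\longrightarrow\frac{\pi^2/6}{M(\alpha)} .$$
By Birkhoff's theorem for $S$ and by (1), these averages also converge to $h(\alpha)$ for $\mu_\alpha$-almost every $x$. Since $\mu_\alpha$ is absolutely continuous, the two limits agree. ∎

### Step 3. Changing the parameter

Let $\beta=\alpha+\varepsilon$. We have
$$(I+K_\beta)(F_\alpha-F_\beta)=\mathbf 1_{[\alpha,\beta)}\,(F_\alpha-1).$$
Indeed, by (5) the left side equals $1-1$ on $(0,\alpha)$, equals $F_\alpha-1$ on $[\alpha,\beta)$, and equals $a-a$ on $[\beta,1)$. Applying $R_\beta$ and integrating, we get
$$M(\alpha)-M(\beta)=\int R_\beta\big[\mathbf 1_{[\alpha,\beta)}(F_\alpha-1)\big]\,d\gamma.\tag{7}$$

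Since $1\le w_\alpha\le1/\alpha$, the series defining $F_\alpha$ gives
$$|F_\alpha-1|\le\frac1\alpha\sum_{k\ge0}K_\alpha^k1 .$$
Each $K_\alpha^k1$ is an indicator function, and by Lemma 3 its integral is at most $(1+\alpha)^{-k}$. So (7) and (4) yield
$$|M(\alpha)-M(\beta)|\le\int_\alpha^\beta|F_\alpha-1|\,d\gamma\le\frac1\alpha\sum_{k\ge0}\min\{\varepsilon,(1+\alpha)^{-k}\}.$$

Let $k_0$ be the least integer with $(1+\alpha)^{-k_0}\le\varepsilon$. Since $\log(1+\alpha)\ge\alpha/2$, we have $k_0\le1+\frac2\alpha\log\frac1\varepsilon$. The last sum is therefore at most
$$k_0\,\varepsilon+\frac{1+\alpha}{\alpha}\,\varepsilon\le\frac{3}{\alpha}\,\varepsilon\log\frac e\varepsilon .$$
By Lemma 4,
$$|h(\alpha)-h(\beta)|=\frac{\pi^2}6\,\frac{|M(\alpha)-M(\beta)|}{M(\alpha)M(\beta)}\le\frac{2\pi^2}{(\log2)^2}\cdot\frac{\varepsilon\log(e/\varepsilon)}{\alpha^2},$$
and $2\pi^2/(\log2)^2<42$.

Finally, the inequality $\log u\le u-1$ with $u=\varepsilon^{s-1}$ gives $\varepsilon\log(e/\varepsilon)\le\varepsilon^s/(1-s)$. This proves the Hölder bound and completes the proof of Theorem 1. ∎

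## 3. Complements

Nothing in this section is used in §2.

### 3.1. Optimality: proof of Theorem 2

Write $F=F_{\alpha_0}$ and $I_0=[\alpha_0,1)$. The map
$$\psi(y)=\cfrac1{2+\cfrac1{1+y}}=\frac{1+y}{3+2y}$$
fixes $\alpha_0$ and satisfies $1/25\le\psi'\le1/9$ on $[0,1]$. So the intervals $I_n=\psi^n(I_0)$ are nested and have left endpoint $\alpha_0$. Their lengths tend to $0$ and satisfy $|I_{n+1}|\ge|I_n|/25$.

Let $y\in I_0$ and $x=\psi(y)$. Both $x$ and $Gx=1/(1+y)$ lie in $I_0$. Moreover $a(x)=2$, $a(Gx)=1$ and $G^2x=y$. Two applications of (5) give
$$F(x)=2-\big(1-F(y)\big)=1+F(y).$$
Hence $F\circ\psi^n=n+F$ almost everywhere on $I_0$.

Like every inverse branch of an iterate of $G$, the map $\psi^n$ satisfies $|(\psi^n)'(y)|=(q+q'y)^{-2}$ for some $0\le q'\le q$. Its derivative thus varies by a factor of at most $4$ on $[0,1]$. Therefore
$$\int_{I_n}|F-n|\,dx=\int_{I_0}|F|\,(\psi^n)'\,dy\le C|I_n|,\qquad C=\frac4{|I_0|}\int_{I_0}|F|\,dy<\infty .$$

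Given a small $\varepsilon>0$, choose $n\ge1$ with $|I_{n+1}|<\varepsilon\le|I_n|$. Put $\beta=\alpha_0+\varepsilon$ and $J=[\alpha_0,\beta)$. Then
$$J\subset I_n,\qquad |I_n|\le25\varepsilon,\qquad n\ge\frac{\log(1/\varepsilon)}{\log25}-2 .$$

In (7), write $\mathbf 1_J(F-1)=(n-1)\mathbf 1_J+\mathbf 1_J(F-n)$. Apply (3) to the first term, using $\beta/(1+\beta)\ge1/4$ and $\gamma(J)\ge\varepsilon/2$. Apply (4) to the second. This gives
$$M(\alpha_0)-M(\beta)\ge\frac{(n-1)\varepsilon}{8}-25C\varepsilon .$$
For small $\varepsilon$, the right side is at least a positive constant times $\varepsilon\log(1/\varepsilon)$. By (3), both $M(\alpha_0)$ and $M(\beta)$ are at most $1/\alpha_0$. Theorem 2 now follows from Lemma 4. ∎

### 3.2. The constant must depend on δ

By (3), $M(\alpha)\le\int w_\alpha\,d\gamma\le\log(e/\alpha)$, so
$$h(\alpha)\ge\frac{\pi^2}{6\log(e/\alpha)} .$$
Luzzi and Marmi [LM] proved that $h(\alpha)\to0$ as $\alpha\to0$. A Hölder bound with a single constant on all of $(0,1]$ would therefore force $h(\alpha)=O(\alpha^s)$, contradicting the lower bound. So the local statement, which is the one proved in [T], cannot be made global.

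### 3.3. Existence, uniqueness and ergodicity of $\mu_\alpha$

In Step 2, the measure $\mu_\alpha$ was used only in the last two sentences. The rest of that step suffices to construct it.

For a bounded Borel function $\phi$, set
$$\hat\phi(x)=\sum_{j=0}^{w_\alpha(x)-1}\phi(S^jx),\qquad \Phi=R_\alpha\hat\phi .$$
Then $\Phi=\hat\phi$ on $(0,\alpha)$ and $\Phi+\Phi\circ G=\hat\phi$ on $[\alpha,1)$. So for almost every $x$ and all the pairs $(m,n)$ of Step 2,
$$\sum_{j=0}^{m-1}\phi(S^jx)=\sum_{k=0}^{n-1}\Phi(G^kx).$$
Consecutive values of $m$ differ by at most $1/\alpha$, and $\phi$ is bounded. Hence the full sequence of Birkhoff averages of $\phi$ under $S$ converges Lebesgue-almost everywhere to the constant
$$\mu(\phi)=\frac1{M(\alpha)}\int R_\alpha\hat\phi\,d\gamma .$$

The linear functional $\mu$ is positive by (3), and $\mu(1)=1$. By (4) it is continuous under bounded pointwise convergence. It is therefore a probability measure, with the following properties.

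- It is absolutely continuous, because $S$-preimages of null sets are null.
- It is invariant, because $\phi$ and $\phi\circ S$ have the same limiting averages.
- It is ergodic, because the limiting averages are almost everywhere constant.
- It is unique. If $\mu'$ is any absolutely continuous invariant probability measure, integrating the averages against $\mu'$ gives $\mu'(\phi)=\mu(\phi)$.

### 3.4. The maximum of the entropy

The formula also gives short proofs of three known results. Let $g=(\sqrt5-1)/2$.

If $\alpha\ge g$, then $a=1$ on $(\alpha,1)$ and $G$ maps this interval into $(0,\alpha)$. So $\mathbf 1_{(0,\alpha)}$ solves (5), and
$$h(\alpha)=\frac{\pi^2}{6\log(1+\alpha)} .$$
This is Nakada's formula [N1].

Now let $\alpha\le g$. Put $F_*=\mathbf 1_{(0,g)}$ and $E=a-F_*-F_*\circ G$. Using $1/g=1+g$ and $1/g^2=2+g$, we find:

| interval | $a$ | $F_*$ | $F_*\circ G$ | $E$ |
|---|---|---|---|---|
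| $(g,1)$ | 1 | 0 | 1 | 0 |
| $(1/2,g)$ | 1 | 1 | 0 | 0 |
| $(g^2,1/2)$ | 2 | 1 | 1 | 0 |
| $(1/3,g^2)$ | 2 | 1 | 0 | 1 |
| $(0,1/3)$ | $\ge3$ | 1 | $\le1$ | $\ge1$ |

By (5), $(I+K_\alpha)(F_\alpha-F_*)=\mathbf 1_{[\alpha,1)}E$. Therefore
$$M(\alpha)=\log(1+g)+\int R_\alpha\big[\mathbf 1_{[\alpha,1)}E\big]\,d\gamma .$$
The integral vanishes for $g^2\le\alpha\le g$, so $h$ is constant on $[g^2,g]$. This is a theorem of Kraaikamp, Schmidt and Steiner [KSS]. By (3), the integral is positive for $\alpha<g^2$, so $h(\alpha)<h(1/2)$ there. This was conjectured in [KSS] and proved by Nakada [N2].
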